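\documentclass[prl,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Thermodynamic bounds on the positive sound dispersion of supercritical fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive sound dispersion is widely taken as a signature of liquid-like dynamics, which ends at the Widom line or at the Frenkel line. We prove a lower bound on the infinite frequency sound velocity $c_\infty$ that contains only thermodynamic data. It holds at every state of a classical fluid of atoms or rigid molecules with pair forces, however anisotropic, and it is attained by inverse power potentials. It forces $c_\infty$ to exceed the adiabatic velocity by at least $34\%$ wherever $P\le nk_BT$, and it requires a dispersion at least as large as that observed in dense oxygen. For the Lennard-Jones fluid the excess is above $21\%$ over the whole phase diagram, and we extend the bound to wave vectors reached by X-ray scattering. We also prove that in a dilute interacting gas of linear molecules the dispersion read from the maxima of the current spectra tends to $19.5\%$. In neither sense is positive dispersion confined to the liquid side of either line.
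\end{abstract}

\maketitle

Inelastic X-ray Scattering (IXS) has shown that terahertz sound in liquids travels faster than the adiabatic velocity $c_s$ \cite{rmp}. Gorelli \textit{et al.} \cite{gorelli} found such a positive dispersion, of about $20\%$, in oxygen at twice its critical temperature. After sorting the data on several fluids with a threshold of $5\%$, they proposed that the effect ends on the continuation of the liquid-vapor coexistence line, the Widom line. Work on argon supported this view \cite{simeoni}. Other authors place the disappearance on the Frenkel line, and tie it to the loss of shear waves \cite{frenkel,fomin}.

Two quantities enter this debate. The first is the \textit{total} dispersion $c_\infty/c_s-1$, where $c_\infty$ is the velocity of a wave too fast for any relaxation. It measures the joint strength of the structural and microscopic processes, which were expected to switch off in the gas-like fluid \cite{gorelli}. The second is the \textit{apparent} dispersion $c_{app}/c_s-1$, where $Qc_{app}$ is the frequency of the maximum of the longitudinal current spectrum at wave vector $Q$. It depends on the relaxation times as well.

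The apparent dispersion has been studied by generalized hydrodynamics \cite{bryk10} and by simulations, which also find it at low density \cite{gorelli13,comment}. For $c_\infty$, the starting point is the theory of Zwanzig and Mountain \cite{zm}, with its generalized Cauchy identity for central forces. That theory reduces $c_\infty$ to energy and pressure when the potential is a known power law or a sum of two \cite{zm,khrapak17}. Otherwise, up to the most recent work \cite{khrapak26}, one needs both the potential and its pair distribution. The Cauchy identity does not apply to molecules such as oxygen, and an attempt to express the high frequency velocity through $c_s$ \cite{fomin} has been disputed \cite{comment}.

In this letter we derive three results from Newton's equations and Gibbs statistics, with no model for the memory function. Let $m$ be the molecular mass, $n$ the number density, $\rho=mn$ and $v^2=k_BT/m$. Let $f=3$, $5$ or $6$ for atoms, linear molecules or nonlinear molecules. The first result is that, for any pair potential and at any state,
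\begin{equation}
c_\infty^2\ \ge\ \frac95\,c_s^2-\frac85\left(\frac P\rho-v^2\right)+\frac95\,\theta v^2 ,
\label{main}
\end{equation}
where, with $C=C_V/Nk_B$ and $b=(\partial P/\partial T)_n/nk_B$,
\begin{equation}
\theta=\frac23+\frac{(b-1)^2}{C-f/2}-\frac{b^2}{C}\ \ge\ \frac23-\frac2f\ \ge\ 0 .
\label{theta}
\end{equation}
For atoms, Eq.~(\ref{main}) joins three known ingredients: the Cauchy identity, the fluctuation formula for the instantaneous bulk modulus \cite{schofield}, and the regression of the virial on the potential energy \cite{pedersen}. The step that opens it to molecules is, to our knowledge, new. We show that the violation of the Cauchy identity is a mean square torque, and so has a definite sign. The second result, Eq.~(\ref{finiteQ}), is a bound at finite $Q$ which is the same for all Lennard-Jones states of non-negative pressure. The third, Eq.~(\ref{spec}), controls the whole current spectrum, uniformly in the size of the system, and fixes the apparent dispersion of a dilute gas.

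We consider $N$ identical rigid molecules in a periodic box of volume $V$, in the classical canonical ensemble. The potential energy $U$ is the sum, over pairs and their periodic images, of a function $u$ of the two orientations and of the separation $\mathbf r$ of the centers of mass. The only symmetry required of $u$ is invariance under a joint rotation of $\mathbf r$ and both orientations. We make the usual regularity assumptions. The potential is stable, and it is smooth except at a repulsive singularity where the Boltzmann factor suppresses all boundary terms. At large distance $u$, $r\nabla u$ and $r^2\nabla\nabla u$ decay with a power larger than three. For a pair function $g$ we write $\langle g\rangle_p=N^{-1}\langle\sum_{\rm pairs}g\rangle$.

Let $z$ denote components along $\mathbf Q$, and let $\xi_i=\dot z_i/v$. The normalized longitudinal current of the centers of mass is $j=N^{-1/2}\sum_i\xi_ie^{iQz_i}$. The second moment of its spectrum, $\langle|dj/dt|^2\rangle=Q^2c_\infty^2(Q)$, obeys the standard sum rule \cite{balucani}
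\begin{equation}
mc_\infty^2(Q)=3k_BT+\frac{2}{Q^2}\left\langle\,\overline{(1-\cos Qz)\,\partial_z^2u}\,\right\rangle_p .
\label{sumrule}
\end{equation}
Its derivation involves only Gaussian velocity averages and integrations by parts in the $z_i$, so it is the same for atoms and molecules. The bar is an average over the direction of $\mathbf Q$, which has no effect in a bulk isotropic fluid. We use Eq.~(\ref{sumrule}) to define $c_\infty(Q)$ for all $Q$, and set $c_\infty=c_\infty(0)$. The static relations below are then exact at every $N$.

We first evaluate Eq.~(\ref{sumrule}) at $Q\to0$. Put $D=\mathbf r\cdot\nabla$, $\boldsymbol\ell=\mathbf r\times\nabla$ and $\Lambda=\sum_\alpha\ell_\alpha^2$, all acting at fixed orientations. One has $r^2\nabla^2=D^2+D+\Lambda$ and $r_\alpha r_\beta\partial_\alpha\partial_\beta=D^2-D$. The average of four components of a unit vector is $1/15$ times the sum of the three pairings, so that
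\begin{equation}
\overline{z^2\partial_z^2u}=\frac{r^2\nabla^2u+2r_\alpha r_\beta\partial_\alpha\partial_\beta u}{15}
=\frac{(3D^2-D+\Lambda)u}{15}.
\label{angular}
\end{equation}

The term $\Lambda u$ vanishes for central forces. For molecules it takes both signs, and in a dense fluid its average involves an unknown angular pair distribution. Its sign can nevertheless be fixed. Let $G_\alpha$ generate the rotation of \textit{all} $N$ molecules by the same angle about the direction $\alpha$, each around its own center, with the centers held fixed. Rotational invariance of a pair reads $\ell_\alpha u=-G_\alpha u$. The two operators act on different variables and commute, hence $\ell_\alpha^2u=G_\alpha^2u$. Since $G_\alpha$ is the same for every pair, summation gives $\sum_{\rm pairs}\Lambda u=\sum_\alpha G_\alpha^2U$. These rotations preserve the measure on orientations, so the integral of $G_\alpha(e^{-U/k_BT}G_\alpha U)$ is zero. Therefore
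\begin{equation}
\langle\Lambda u\rangle_p=\frac{\langle|\mathbf M|^2\rangle}{Nk_BT}\ \ge\ 0 ,
\label{torque}
\end{equation}
where $M_\alpha=-G_\alpha U$ is the sum of the torques on the molecules about their centers.

Now introduce the virial $W=-\frac13\sum_{\rm pairs}Du$, and the quantities
\begin{equation}
p=\frac{\langle W\rangle}{N}=\frac Pn-k_BT,\qquad X=\frac19\langle D^2u\rangle_p,\qquad mc_b^2=\frac53k_BT+p+X .
\label{defs}
\end{equation}
Here $\rho c_b^2$ is the instantaneous bulk modulus. Equations (\ref{sumrule}) and (\ref{angular}) give $mc_\infty^2=3k_BT+\frac95X+\frac15p+\frac1{15}\langle\Lambda u\rangle_p$. Eliminating $X$, we obtain the molecular form of the Cauchy identity:
\begin{equation}
mc_\infty^2=\frac95\,mc_b^2-\frac85\,p+\frac{\langle|\mathbf M|^2\rangle}{15Nk_BT}.
\label{cauchy}
\end{equation}

It remains to compare $c_b$ with $c_s$. When the centers are scaled with the box, $V\partial_V$ acts on pair functions as $D/3$. Differentiating $PV=Nk_BT+\langle W\rangle$ gives the isothermal velocity,
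\begin{equation}
mc_T^2=k_BT+p+X-\frac{{\rm Var}\,W}{Nk_BT},
\label{iso}
\end{equation}
and thermodynamics gives $c_s^2=c_T^2+v^2b^2/C$. The temperature derivatives of $\langle U\rangle$ and $\langle W\rangle$ yield
\begin{equation}
{\rm Var}\,U=N(k_BT)^2\,(C-f/2),\qquad {\rm Cov}(W,U)=N(k_BT)^2\,(b-1).
\label{fluct}
\end{equation}
Split the fluctuation of $W$ into a multiple of that of $U$ and a remainder $W_\perp$ uncorrelated with $U$. Then ${\rm Var}\,W={\rm Cov}(W,U)^2/{\rm Var}\,U+\langle W_\perp^2\rangle$, and Eqs.~(\ref{defs}), (\ref{iso}) and (\ref{fluct}) give
\begin{equation}
c_b^2=c_s^2+\theta v^2+\frac{\langle W_\perp^2\rangle}{Nmk_BT}.
\label{bulk}
\end{equation}
The Cauchy-Schwarz inequality, in the form $b^2/C\le 2/f+(b-1)^2/(C-f/2)$, proves Eq.~(\ref{theta}). In particular $c_b\ge c_s$. Inserting Eq.~(\ref{bulk}) into Eq.~(\ref{cauchy}), we arrive at
\begin{equation}
c_\infty^2=\frac95c_s^2-\frac85\left(\frac P\rho-v^2\right)+\frac95\theta v^2
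+\frac{27\langle W_\perp^2\rangle+\langle|\mathbf M|^2\rangle}{15Nmk_BT}.
\label{identity}
\end{equation}
The last term is non-negative, which proves Eq.~(\ref{main}). For $u\propto r^{-s}$ one has $\mathbf M=0$ and $W=sU/3$, so that $W_\perp=0$. The bound is thus an equality for every exponent $s>3$, at every density and temperature.

Two consequences follow without any knowledge of the potential. First,
\begin{equation}
c_\infty/c_s\ \ge\ 3/\sqrt5\simeq1.342\qquad\mbox{whenever}\qquad P\le nk_BT .
\label{gasside}
\end{equation}
This region contains the critical point, where $P/nk_BT\simeq0.29$ for oxygen, and both sides of the adjoining part of the Widom line. Second, the total dispersion can fall below $5\%$ only if $P-nk_BT>0.43\,\rho c_s^2$. This describes a strongly compressed and very soft system, and not a gas. Strongly coupled Yukawa fluids with weak screening, in which $c_\infty$ is known to be close to $c_s$ \cite{khrapak26}, are of this kind.

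For steep potentials the pressure can be eliminated too. Suppose that $\langle(D^2+sD)u\rangle_p\ge0$ for some $s>0$. This means $X\ge sp/3$, and by Eq.~(\ref{defs}) it implies $p\le3(mc_b^2-\frac53k_BT)/(s+3)$. Equation (\ref{cauchy}) and $c_b\ge c_s$ then give
\begin{equation}
c_\infty^2\ \ge\ \frac{3(3s+1)}{5(s+3)}\,c_s^2+\frac{8}{s+3}\,v^2 .
\label{steep}
\end{equation}
The first coefficient is the known ratio of the longitudinal to the bulk modulus of strongly coupled soft spheres \cite{khrapak17}. Here it becomes a lower limit for a much wider class. Since $(D^2+sD)r^{-k}=k(k-s)r^{-k}$, the Lennard-Jones potential satisfies the hypothesis with $s=12$, pair by pair. The hypothesis survives the addition of a point quadrupole interaction $u_5\propto r^{-5}$, which contributes $-35\langle u_5\rangle_p$. Indeed $\langle u_5\rangle_p\le0$, because the free energy is concave in the strength of $u_5$ and has zero slope at zero strength, where the orientations are independent and uniform. For these fluids, at every state,
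\begin{equation}
c_\infty^2\ \ge\ \frac{37}{25}c_s^2+\frac{8}{15}v^2,\qquad\mbox{hence}\qquad \frac{c_\infty}{c_s}>\frac{\sqrt{37}}5\simeq1.217 .
\label{LJ}
\end{equation}

\begin{table}[h]
\begin{tabular}{cccccc}
$P$ [GPa] & $\rho$ [g/cm$^3$] & $c_s$ [m/s] & $c_{IXS}$ [m/s] & Eq.~(\ref{main}) [m/s] & Eq.~(\ref{LJ}) [m/s]\\ \hline
0.88 & 1.4 & 1920 & 2340 & 2400 & 2340\\
2.88 & 1.8 & 2980 & 3600 & 3680 & 3630\\
5.35 & 2.1 & 3680 & 4440 & 4520 & 4480\\ \hline
\end{tabular}
\caption{Oxygen at 300 K. The measured velocities ($\pm50$ m/s) are from Refs.~\cite{gorelli,abramson}. The last two columns are lower bounds on $c_\infty$, with $\theta$ dropped from Eq.~(\ref{main}). The densities are round estimates, not measured values. An error of $10\%$ in them moves the fifth column by about $1\%$ and does not affect the sixth.}
\label{table}
\end{table}

In Table~\ref{table} these bounds are compared with the oxygen data. Both lie within $3\%$ of the IXS velocities, with no adjusted parameter. This closeness does not show that the bounds are saturated, since IXS works at finite frequency and the terms we dropped need not be small. It shows that, if oxygen is described by rigid molecules with pair forces, its low frequency properties already require a total dispersion as large as the observed one.

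One may ask whether the effect survives at the wave vectors of an IXS experiment. Write the Lennard-Jones potential as $u=\epsilon[(r_m/r)^{12}-2(r_m/r)^6]$, and let $q=Qr_m$. We claim that at every state with $P\ge0$
\begin{equation}
\frac{c_\infty^2(Q)}{c_s^2}\ \ge\ y(q)\equiv\min\left\{\frac{37}{25}-\frac{3q^2}{50},\ \frac95-\frac{9q^2}{40}\right\}
\qquad\mbox{for}\qquad q^2\le\frac{32}9 .
\label{finiteQ}
\end{equation}
With the argon value $r_m=0.382$ nm, the excess over $c_s$ is at least $18\%$ up to $Q=3$ nm$^{-1}$ and at least $5\%$ up to $4.6$ nm$^{-1}$, on either side of the Widom and Frenkel lines.

To prove the claim, set $A=\epsilon\langle(r_m/r)^{12}\rangle_p$ and $B=\epsilon\langle(r_m/r)^6\rangle_p$, both positive. From Eqs.~(\ref{defs}) and (\ref{cauchy}),
\begin{equation}
p=4(A-B),\qquad mc_b^2=\frac53k_BT+20A-12B,\qquad mc_\infty^2=3k_BT+\frac{148}5A-\frac{76}5B .
\label{AB}
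\end{equation}
Let $\mu=|z|/r$, which is uniform on $[0,1]$ under the direction average, and let $d(x)=x^2-2(1-\cos x)$. By Eq.~(\ref{sumrule}),
\begin{equation}
mc_\infty^2-mc_\infty^2(Q)=Q^{-2}\left\langle\,\overline{d(Qr\mu)\,\partial_z^2u}\,\right\rangle_p ,
\qquad \partial_z^2r^{-k}=kr^{-k-2}w_k ,
\label{deficit}
\end{equation}
with $w_k=(k+2)\mu^2-1$. For $k=6$ and $12$ this function increases with $\mu$ and has positive mean. Chebyshev's integral inequality then gives $\overline{hw_k}\ge\overline h\;\overline{w_k}\ge0$ for any non-negative increasing $h(\mu)$. Both $d(x)$ and $x^4/12-d(x)$ vanish at $x=0$ and increase for $x>0$, their derivatives being $2(x-\sin x)$ and $2(\sin x-x+x^3/6)$. We therefore get an upper bound on Eq.~(\ref{deficit}) by dropping the attraction, and by replacing $d(x)$ with $x^4/12$ in the repulsion. Using $\overline{\mu^4w_{12}}=9/5$, and then the arithmetic-geometric mean inequality $x^{10}\le\frac23x^{12}+\frac13x^6$, we find
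\begin{equation}
mc_\infty^2-mc_\infty^2(Q)\ \le\ \frac95\,q^2\epsilon\,\langle(r_m/r)^{10}\rangle_p\ \le\ \frac35\,q^2(2A+B).
\end{equation}
Together with Eq.~(\ref{AB}) this gives
\begin{equation}
mc_\infty^2(Q)-y\,mc_b^2\ \ge\ \kappa_0k_BT+\kappa_1A-\kappa_2B ,
\label{linear}
\end{equation}
where $\kappa_0=3-\frac53y$, $\kappa_1=\frac{148}5-\frac65q^2-20y$ and $\kappa_2=\frac{76}5+\frac35q^2-12y$.

The condition $P\ge0$ confines $B$ to the interval $[0,A+k_BT/4]$. The right side of Eq.~(\ref{linear}) is linear in $B$, so it suffices to check the two ends. At $B=0$ it is non-negative, since the first entry of the minimum in Eq.~(\ref{finiteQ}) makes $\kappa_0,\kappa_1\ge0$. At the other end we need
\begin{equation}
\kappa_1-\kappa_2=\frac{72}5-\frac95q^2-8y\ge0,\qquad 4\kappa_0-\kappa_2=\frac{16}3y-\frac{16}5-\frac35q^2\ge0 .
\end{equation}
The former follows from the second entry of the minimum. The latter holds because $q^2\le32/9$ and, in this range, $y\ge1$. Hence $c_\infty^2(Q)\ge y\,c_b^2\ge y\,c_s^2$, as claimed.

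A moment does not locate a maximum, and the apparent dispersion requires a separate argument. For free particles the current spectrum is known to peak at $\omega=\sqrt2\,Qv$ \cite{balucani}. We now bound the error made in applying this to an interacting fluid. Fix a nonzero $\mathbf Q$ allowed by the box, omit the direction average, and write $\|Y\|^2=\langle|Y|^2\rangle$. With $F_i$ the $z$ component of the force on molecule $i$, define
\begin{equation}
\Psi[h]=\frac1{\sqrt N}\sum_ih(\xi_i)\,e^{iQz_i},\qquad R[h]=\frac1{\sqrt N}\sum_ih(\xi_i)\,\frac{F_i}{mv}\,e^{iQz_i}.
\end{equation}
Then $j=\Psi[\xi]$, and $\|\Psi[1]\|^2=S(Q)$ is the static structure factor. The time derivative $\mathcal L$ along the exact motion acts as $\mathcal L\Psi[h]=\Psi[iQv\xi h]+R[h']$. The $\xi_i$ are independent standard Gaussians, independent of the configuration. Denoting their average by $E$ and separating diagonal from off-diagonal terms,
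\begin{equation}
\|R[h]\|^2=\Omega_E^2\left(E|h|^2-|Eh|^2\right)+\|R[1]\|^2\,|Eh|^2 ,
\label{Rnorm}
\end{equation}
where $\Omega_E^2=\langle F_1^2\rangle/(mv)^2=2\langle\partial_z^2u\rangle_p/m$ is the squared Einstein frequency.

To find $\|R[1]\|$, let $Y=R[1]+iQv\Psi[1]$. The decomposition $\mathcal Lj=Y+iQv\Psi[\xi^2-1]$ is orthogonal, so $\|Y\|^2=Q^2[c_\infty^2(Q)-2v^2]$. Stationarity gives $\langle\Psi[1]^*Y\rangle=-\langle(\mathcal L\Psi[1])^*j\rangle=iQv$. It follows that $\|R[1]\|^2=\|Y\|^2+Q^2v^2[S(Q)-2]$. Equation (\ref{Rnorm}) thus implies $\|R[h]\|^2\le(Qv\delta)^2E|h|^2$, with the purely static parameter
\begin{equation}
\delta^2=\max\left\{\frac{\Omega_E^2}{Q^2v^2},\ \ \frac{c_\infty^2(Q)}{v^2}-3+S(Q)-1\right\}.
\label{delta}
\end{equation}

Take now $h_t(\xi)=\xi e^{iQvt\xi}$, for which $E|h_t'|^2=1+(Qvt)^2$. Differentiating $e^{(t-t')\mathcal L}\Psi[h_{t'}]$ with respect to $t'$ and integrating back, one has
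\begin{equation}
j(t)-\Psi[h_t]=\int_0^tdt'\,e^{(t-t')\mathcal L}R[h_{t'}'] .
\end{equation}
The evolution preserves the norm, and $\|j\|=1$. Moreover $\langle j^*\Psi[h_t]\rangle=E(\xi h_t)=(1-\tau^2)e^{-\tau^2/2}$, with $\tau=Qvt$. Hence, for any $N$ and any state,
\begin{equation}
\left|\langle j^*j(t)\rangle-(1-\tau^2)e^{-\tau^2/2}\right|\ \le\ \delta\left(|\tau|+\tau^2/2\right).
\label{time}
\end{equation}
Let $J_\eta(x)$ be the normalized current spectrum in the variable $x=\omega/Qv$, seen through a Gaussian resolution of standard deviation $\eta\le1$. It is the Fourier transform of $\langle j^*j(t)\rangle e^{-\eta^2\tau^2/2}/2\pi$. Integrating Eq.~(\ref{time}) against this weight, and setting $a=1+\eta^2$, we obtain for all $x$
\begin{equation}
\left|J_\eta(x)-\frac{e^{-x^2/2a}}{\sqrt{2\pi a}}\left(1-\frac1a+\frac{x^2}{a^2}\right)\right|
\ \le\ \frac{\delta}{\pi\eta^2}+\frac{\delta}{\sqrt{8\pi}\,\eta^3}\ \le\ \frac{\delta}{\eta^3}.
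\label{spec}
\end{equation}
The comparison function vanishes at infinity, and its only maxima are at $x^2=a(3-a)=2+\eta^2-\eta^4\ge2$. Since the estimate is uniform in $x$, every absolute maximum of $J_\eta$ approaches these points as $\delta\to0$. If the resolution is sharpened at the same time, say as $\eta=\delta^{1/4}$, the maxima tend to $|x|=\sqrt2$.

The argument is unchanged in the grand canonical ensemble, with $\langle N\rangle$ in the normalizations. There we can use the convergent fugacity expansion for stable potentials with an integrable Mayer function \cite{ruelle}. At fixed $T$ and small $n$, uniformly in the volume, it gives $S(Q)-1=O(n)$ and bounds the pair distribution by a constant times $e^{-u/k_BT}$. It also gives $c_s^2\to(1+2/f)v^2$. By Eq.~(\ref{sumrule}) and $2(1-\cos x)\le x^2$, we have $c_\infty^2(Q)-3v^2=O(n)$, and likewise $\Omega_E^2=O(n)$. In molecular units, therefore, $\delta^2=O(n+n/Q^2)$. This vanishes for $Q\gg n^{1/2}$, a range which covers all but a vanishing fraction of the first pseudo Brillouin zone, $Q\lesssim\pi n^{1/3}$. Throughout this range, as $n\to0$ and the resolution is sharpened,
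\begin{equation}
\frac{c_{app}}{c_s}\ \longrightarrow\ \sqrt{\frac{2f}{f+2}}\ \simeq\ 1.095,\ \ 1.195,\ \ 1.225\qquad(f=3,\,5,\,6).
\label{gas}
\end{equation}
Every supercritical isotherm thus contains states which lie on the gas side of both proposed lines and yet pass the $5\%$ test of Ref.~\cite{gorelli}. This establishes, for all the potentials considered here, the low density excess that simulations found in argon \cite{gorelli13}. For linear molecules the limit is almost the value measured in oxygen near melting.

These results have definite limits. They do not determine $c_{app}$ at intermediate or high density, where it may be close to $c_s$ or below it \cite{simeoni,bryk10,comment}. They are therefore compatible with a minimum of the apparent dispersion near one of the proposed lines, and with crossovers in other dynamical properties. For molecules they concern the motion of the centers of mass, which differs at high frequency from that of the atomic sites \cite{allen}. Finally, pair additivity is essential to Eq.~(\ref{cauchy}). We make no claim about liquid metals or about the non metal-metal transition discussed in Ref.~\cite{gorelli}.

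In conclusion, thermodynamics sets a sharp lower limit to the infinite frequency sound velocity of any classical atomic or rigid molecular fluid with pair forces. The total dispersion is at least $34\%$ around the critical point, and in the Lennard-Jones fluid it exceeds $21\%$ at every state. It does not vanish on the Widom line, on the Frenkel line, or on any other line of that phase diagram. The apparent dispersion is present in the dilute gas, so its observation alone does not identify liquid-like dynamics.

At low $Q$ the viscous part of the memory function has the initial value $(c_\infty^2-c_s^2)Q^2$. Equation (\ref{main}) can therefore be imposed as a constraint on fits of IXS spectra that resolve both viscous processes. Where the apparent dispersion of a fluid with steep pair forces fades, the relaxation strength is still there. The cause must be sought in the relaxation times, in the coupling to heat, or in the $Q$ dependence of the moduli. Conversely, a measured $c_\infty$ below the bound would show that the fluid cannot be described by classical rigid molecules with any pair potential.

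\end{document}
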